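\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\dot W^{s,p}_q}
\newcommand{\F}[1]{\dot F^{s}_{#1}}
\newcommand{\X}[1]{\dot X^{s}_{#1}}

\title{Optimal constants between Gagliardo and Triebel--Lizorkin seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to factors independent of $s$, the best constants in both inequalities between the mixed Gagliardo seminorm $\W$ and the Triebel--Lizorkin seminorm $\F{p,r}$. We do this for all $1\le p,q<\infty$, all $1\le r\le\infty$, and every $s\in(0,1)$ for which $\W$ is nontrivial. This extends results of Brazke--Schikorra--Yung and of Dughayshim, and exhibits two further effects. For $p<q$ the upper constant blows up exactly like $(s-s_*)^{-1/p}$ at $s_*=N(\frac1p-\frac1q)$, and for $p=1$ or $r=1$ the lower constant does not blow up at all. The proof rests on a description of $\W$ by square functions over blocks of $1/\min\{s,1-s\}$ dyadic frequencies. At $s=s_*$ we prove a weak-type estimate on $\F{p,q}$, and the index $q$ is best possible.
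\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Previous results}
For $s\in(0,1)$, $p,q\in[1,\infty)$ and a function $f$ on $\R^N$, let
\[
D_{s,q}f(x)=\left(\int_{\R^N}\frac{|f(x+h)-f(x)|^q}{|h|^{N+sq}}\,dh\right)^{\frac1q},
\qquad [f]_{\W}=\|D_{s,q}f\|_{L^p(\R^N)}.
\]
For $q=p$ this is the Gagliardo seminorm $[f]_{\dot W^{s,p}}$. We compare it with the Triebel--Lizorkin seminorms
\[
[f]_{\F{p,r}}=\big\|(2^{js}\Delta_jf)_{j\in\Z}\big\|_{L^p(\ell^r)},\qquad r\in[1,\infty],
\]
where the $\Delta_j$ are the Littlewood--Paley projections of Section~\ref{s:LP}. Throughout the paper,
\[
\sigma:=\min\{s,1-s\},\qquad s_*:=N\Big(\frac1p-\frac1q\Big).
\]
If $s\le s_*$, then $[f]_{\W}=\infty$ for every nonzero Schwartz function $f$, see \eqref{eq:tail} and the result of Agarwal, Koskela and Mohanta quoted in \cite[Remark 1.16]{Du}. If $s>s_*$, then $[f]_{\W}$ and $[f]_{\F{p,q}}$ are equivalent, see \cite{T83,P19}. The limit formulas of Bourgain--Brezis--Mironescu \cite{BBM} and Maz'ya--Shaposhnikova \cite{MS} show that this equivalence cannot be uniform in $s$. For $p=q$ the dependence on $s$ was estimated in \cite{BSY}; the upper bound in \eqref{eq:BSY} is due to Gu and Yung \cite{GY}.

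\begin{theorem}[{Brazke--Schikorra--Yung \cite[Theorems 1.2 and 1.5]{BSY}}]\label{th:BSY}
Let $p\in(1,\infty)$, $s\in(0,1)$ and $f\in\Sw(\R^N)$. With constants depending only on $N$ and $p$,
\begin{equation}\label{eq:BSY}
\sigma^{-\frac1{\max\{p,2\}}}[f]_{\F{p,p}}\lesssim[f]_{\dot W^{s,p}}\lesssim\sigma^{-\frac1{\min\{p,2\}}}[f]_{\F{p,p}}.
\end{equation}
Moreover $\sigma^{-1/p}[f]_{\F{p,2}}\lesssim[f]_{\dot W^{s,p}}$ if $p\le2$, and the reverse inequality holds if $p\ge2$.
\end{theorem}

Dom\'inguez and Milman \cite{DM} gave another approach through interpolation and extrapolation. Question~1.12 of \cite{BSY} asks for the dependence on $s$, as $s\to0$ and as $s\to1$, when $p\ne q$. The strongest answer we know of is due to Dughayshim \cite[Theorems 1.9 and 1.10]{Du}. He proves the analogue of Theorem~\ref{th:BSY} for $\W$, with $r\in\{q,2\}$, under the assumptions
\begin{equation}\label{eq:Du}
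p,q\in(1,\infty),\qquad |s_*|<\theta<s<1,
\end{equation}
with constants depending on $\theta$. The restriction $-s_*<\theta$ comes from a duality argument, and he asks whether it is needed. The limits $s\to0$ and $s\to s_*$ are excluded by \eqref{eq:Du}. For limit formulas and Gagliardo--Nirenberg inequalities involving $D_{s,q}$, see \cite{Mo,HLYY1,HLYY2}.

\subsection{Results about $\dot F^s_{p,r}$}
Let $C_-(s)$ and $C_+(s)$ be the infimum and the supremum of $[f]_{\W}/[f]_{\F{p,r}}$ over all nonzero $f\in\Sw(\R^N)$. They are the best constants in
\[
C_-(s)\,[f]_{\F{p,r}}\le[f]_{\W}\le C_+(s)\,[f]_{\F{p,r}}.
\]
Our main theorem gives their size in the whole range. We write $a_+=\max\{a,0\}$.

\begin{theorem}\label{th:main}
Let $N\ge1$, $p,q\in[1,\infty)$, $r\in[1,\infty]$ and $\max\{0,s_*\}<s<1$. The following hold with constants depending only on $N,p,q,r$.
\begin{enumerate}
\item If $r>q$, then $C_+(s)=\infty$. If $r\le q$, then
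\[
C_+(s)\approx\begin{cases}
\sigma^{-\frac1q-(\frac12-\frac1r)_+}&\text{if }p\ge q,\\[3pt]
\sigma^{-\frac1q-(\frac12-\frac1r)_+}+(s-s_*)^{-\frac1p}&\text{if }p<q.
\end{cases}
\]
\item If $r<q$, then $C_-(s)=0$. If $r\ge q$, then
\[
C_-(s)\approx\begin{cases}
\sigma^{-\frac1q+(\frac1r-\frac12)_+}&\text{if $p>1$ and $r>1$},\\[3pt]
1&\text{if $p=1$ or $r=1$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=q>1$ and $r\in\{p,2\}$ we recover Theorem~\ref{th:BSY}, and we see that each of its exponents is optimal at both ends of $(0,1)$. Under \eqref{eq:Du} and for $r\in\{q,2\}$ we recover the inequalities of \cite{Du}. The case $r=q$ answers \cite[Question 1.12]{BSY} for all $p,q\in[1,\infty)$. In particular, the restriction $-s_*<\theta$ is not needed. The exponent $\frac1q-(\frac1r-\frac12)_+$ is at least $\min\{\frac1q,\frac12\}$ when $r\ge q$, so the exponent in (2) has a jump at $p=1$ and at $r=1$.
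\end{remark}

\subsection{Results about frequency blocks}
The powers of $\sigma$ above have a single source. Split $\Z$ into the blocks
\[
I_n=\{nK,\dots,nK+K-1\},\quad n\in\Z,\qquad\text{where }K:=\lceil1/\sigma\rceil,
\]
and define
\[
[f]_{\X{p,q}}:=\Bigg\|\bigg(\sum_{n\in\Z}\Big(\sum_{j\in I_n}|2^{js}\Delta_jf|^2\Big)^{\frac q2}\bigg)^{\frac1q}\Bigg\|_{L^p(\R^N)}.
\]

\begin{theorem}\label{th:block}
Let $p,q\in[1,\infty)$, $\max\{0,s_*\}<s<1$ and $f\in\Sw(\R^N)$. With constants depending only on $N,p,q$,
\begin{align}
[f]_{\W}&\lesssim\sigma^{-\frac1q}[f]_{\X{p,q}}&&\text{if }p\ge q,\label{eq:up1}\\
[f]_{\W}&\lesssim\sigma^{-\frac1q}[f]_{\X{p,q}}+(s-s_*)^{-\frac1p}[f]_{\F{p,\infty}}&&\text{if }p<q,\label{eq:up2}\\
[f]_{\W}&\gtrsim\sigma^{-\frac1q}[f]_{\X{p,q}}&&\text{if }p,q>1.\label{eq:low}
\end{align}
\end{theorem}

Note that $[f]_{\F{p,\infty}}\le[f]_{\X{p,q}}$. Thus for $p,q\in(1,\infty)$ we have
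\[
\sigma^{\frac1q}[f]_{\W}\approx[f]_{\X{p,q}},
\]
uniformly in $s\in(0,1)$ if $p\ge q$, and uniformly in $s\in[\theta,1)$ for each $\theta>s_*$ if $p<q$. The normalized Gagliardo seminorm therefore acts like $\F{p,2}$ inside a block, and like $\F{p,q}$ across blocks. As $s\to1$ the two blocks $I_{-1}$ and $I_0$ exhaust $\Z$. This explains the phenomenon that motivated \cite{BSY}: the limit space is $\dot F^1_{p,2}$ and not $\dot F^1_{p,q}$.

\subsection{Results at the critical smoothness}
Fefferman \cite{F70} showed that $D_{s_*,2}$ maps the Sobolev space $\dot F^{s_*}_{p,2}$ to $L^{p,\infty}$ when $1<p<2$ and $s_*<1$. Wang \cite{W} proved the same for $D_{s_*,q}$ with $q\ge2$ and $1<p<q$, again on the Sobolev space $\dot F^{s_*}_{p,2}$. The next theorem enlarges the domain when $q>2$, and also covers $q<2$ and $p=1$.

\begin{theorem}\label{th:end}
Let $1\le p<q<\infty$ and $s=s_*<1$. Then for all $f\in\Sw(\R^N)$,
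\begin{equation}\label{eq:end}
\|D_{s,q}f\|_{L^{p,\infty}(\R^N)}\le C(N,p,q)\,[f]_{\F{p,q}}.
\end{equation}
The estimate fails if $\F{p,q}$ is replaced by $\F{p,r}$ with $r>q$, or if $L^{p,\infty}$ is replaced by a Lorentz space $L^{p,u}$ with $u<\infty$.
\end{theorem}

\subsection{Back to the Bourgain--Brezis--Mironescu convergence theorem}
Our lower bounds do not use duality between $\W$ and $\dot W^{s,p'}_{q'}$. As a result we obtain the following convergence theorem for all $q$. It is proved in \cite{BBM,BSY} for $p=q$, and the gradient bound is in \cite[Corollary 1.12]{Du} for $q>1$ and $s_*>-1$.

\begin{corollary}\label{co:BBM}
Let $p\in(1,\infty)$ and $q\in[1,\infty)$. Assume that $f_\nu\in\Sw(\R^N)$ converge weakly to $f$ in $L^p(\R^N)$, that $s_\nu\uparrow1$, and that
\[
\Lambda:=\sup_\nu\,(1-s_\nu)^{\frac1q}[f_\nu]_{\dot W^{s_\nu,p}_q}<\infty.
\]
Then $\|\nabla f\|_{L^p}\le C(N,p,q)\Lambda$, and $f_\nu\to f$ in $L^p_{loc}(\R^N)$.
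\end{corollary}

With the Poisson kernel $P_t$, let $[f]_{E^s_{p,q}}=\big\|(\int_0^\infty|t^{1-s}\partial_tP_t*f|^q\frac{dt}t)^{1/q}\big\|_{L^p}$. It is shown in \cite[Theorem 1.14]{Du} that $[f]_{\W}\lesssim_\theta[f]_{E^s_{p,q}}$ for $p,q\in(1,\infty)$ and $\max\{0,s_*\}<\theta<s<1$. The converse is left open in \cite[Question 1.18]{Du}. It holds without any restriction on $s$.

\begin{corollary}\label{co:E}
Let $p,q\in(1,\infty)$. Then $[f]_{E^s_{p,q}}\le C(N,p,q)[f]_{\W}$ for all $s\in(0,1)$ and $f\in\Sw(\R^N)$.
\end{corollary}

\subsection{Further directions and plan of the paper}
We do not treat $p=\infty$, $q=\infty$, or exponents below $1$. Also, as $s\downarrow s_*$ we determine the best constants, but we do not give a two-sided formula for each individual $f$.

Section~\ref{s:prelim} fixes notation and states the results that we quote. Section~\ref{s:upper} proves \eqref{eq:up1}, and Section~\ref{s:crit} proves \eqref{eq:up2} and \eqref{eq:end}. The lower bounds are in Section~\ref{s:lower}. In Section~\ref{s:sharp} we construct examples and finish the proofs of Theorems~\ref{th:main} and~\ref{th:end}. The corollaries are proved in Section~\ref{s:cor}.

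\section{Preliminaries}\label{s:prelim}
Implicit constants may depend on $N$ and on the fixed exponents $p,q,r,\tilde q$. They never depend on $s$, and they depend on $f$ only where this is indicated. We abbreviate $D=D_{s,q}$, and $\M$ is the Hardy--Littlewood maximal operator.

\subsection{Littlewood--Paley projections}\label{s:LP}
Let $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\psi_{(j)}=2^{jN}\psi(2^j\cdot)$. Fix $\eta_0\in\Sw(\R^N)$ such that $\hat\eta_0$ is radial and nonincreasing, equals $1$ for $|\xi|\le\frac54$, and vanishes for $|\xi|\ge\frac32$. Put
\[
\Delta_{\le k}f=(\eta_0)_{(k)}*f,\qquad\Delta_{>k}f=f-\Delta_{\le k}f,\qquad\Delta_jf=\Delta_{\le j}f-\Delta_{\le j-1}f=\eta_{(j)}*f.
\]
Then $\hat\eta\ge0$ is supported in $\{\frac58\le|\xi|\le\frac32\}$ and equals $1$ on $\{\frac34\le|\xi|\le\frac54\}$. In particular
\begin{equation}\label{eq:supp}
\Delta_j\Delta_{\le k}=\Delta_j\quad\text{if }j\le k-1,\qquad\Delta_j\Delta_{>k}=\Delta_j\quad\text{if }j\ge k+2.
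\end{equation}
Other standard choices of $\eta_0$ give equivalent seminorms $\F{p,r}$, uniformly for $s\in[0,1]$.

For a sequence $a=(a_j)_{j\in\Z}$ write $\|a\|_{q,K}=\big(\sum_n\|a\|_{\ell^2(I_n)}^q\big)^{1/q}$. Thus $[f]_{\X{p,q}}$ is the $L^p$ norm of $\|(2^{js}\Delta_jf)_j\|_{q,K}$. We will often use that $1\le K\sigma\le\frac32$.

\subsection{Vector-valued inequalities}
Let $M_j^*u(x)=\sup_y|u(x+y)|(1+2^j|y|)^{-2N}$ be Peetre's maximal function.

\begin{lemma}\label{la:peetre}
Let $p,q\in[1,\infty)$ and $r\in[1,\infty]$. Let $u_j\in\Sw(\R^N)$ with $\hat u_j$ supported in $\{|\xi|\le2^{j+1}\}$. Then, uniformly in $K$,
\[
\|(M_j^*u_j)_j\|_{L^p(\ell^r)}\lesssim\|(u_j)_j\|_{L^p(\ell^r)},\qquad
\big\|\|(M_j^*u_j)_j\|_{q,K}\big\|_{L^p}\lesssim\big\|\|(u_j)_j\|_{q,K}\big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
We have $M_j^*u_j\lesssim(\M|u_j|^{1/2})^2$ by \cite[Theorem 1.3.1]{T83}. So it suffices that $\M$ be bounded on $L^{2p}(\ell^{2r})$ and on $L^{2p}(\ell^{2q}(\ell^4))$. The first is the Fefferman--Stein inequality. The second follows from the boundedness of $\M$ on $L^4(w;\ell^4)$ for $w\in A_4$, by vector-valued extrapolation \cite[Corollary 3.12]{CMP}.
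\end{proof}

Let $Su=(\sum_j|\Delta_ju|^2)^{1/2}$. The first part of the next lemma is \cite[Proposition 6.1.4]{G14}. The second is a special case of a theorem of Benea and Muscalu \cite[Theorem 1.1]{BM}, applied to finite families and followed by monotone convergence.

\begin{lemma}\label{la:LP}
Let $(u_n)_n$ be a sequence in $\Sw(\R^N)$.
\begin{enumerate}
\item If $p,q\in(1,\infty)$, $\psi\in\Sw(\R^N)$ and $\int\psi=0$, then
\[
\Big\|\Big(\big(\textstyle\sum_j|\psi_{(j)}*u_n|^2\big)^{1/2}\Big)_n\Big\|_{L^p(\ell^q)}\lesssim_\psi\|(u_n)_n\|_{L^p(\ell^q)}.
\]
\item If $p,q\in[1,\infty)$, then $\|(u_n)_n\|_{L^p(\ell^q)}\lesssim\|(Su_n)_n\|_{L^p(\ell^q)}$.
\end{enumerate}
\end{lemma}

\subsection{Sequences and blocks}
H\"older's inequality on each block, together with the nesting of the $\ell^r$ spaces, gives
\begin{equation}\label{eq:holder}
\|a\|_{q,K}\le K^{(\frac12-\frac1r)_+}\|a\|_{\ell^r}\quad(r\le q),\qquad
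\|a\|_{\ell^r}\le K^{(\frac1r-\frac12)_+}\|a\|_{q,K}\quad(r\ge q).
\end{equation}
Set $\omega(m)=2^{-ms}\min\{1,2^m\}$ and $\Gamma_k(a)=\big(\sum_j\omega(j-k)^2|a_j|^2\big)^{1/2}$.

\begin{lemma}\label{la:seq}
For $q\in[1,\infty)$ and $s\in(0,1)$ we have $\|(\Gamma_k(a))_k\|_{\ell^q}\approx K^{1/q}\|a\|_{q,K}$.
\end{lemma}

\begin{proof}
Let $b_n=\|a\|_{\ell^2(I_n)}$. If $k\in I_n$ and $j\in I_m$, then $\omega(j-k)\le2^{-\sigma|j-k|}\le2^{1-|m-n|}$. Hence $\Gamma_k(a)\le\sum_m2^{1-|m-n|}b_m$ for each of the $K$ indices $k\in I_n$, and Young's inequality gives the upper bound.

For the lower bound, take $k\in I_{n-1}$ if $s\le\frac12$, and $k\in I_{n+1}$ if $s>\frac12$. For $j\in I_n$ we then have $\omega(j-k)=2^{-\sigma|j-k|}\ge2^{-2K\sigma}\ge\frac18$. So $\Gamma_k(a)\ge b_n/8$ for $K$ values of $k$, and these values are distinct for distinct $n$.
\end{proof}

\subsection{An intermediate quantity}
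All comparisons will pass through
\[
V_kf=2^{ks}|\Delta_{>k}f|+2^{k(s-1)}|\nabla\Delta_{\le k}f|,\qquad Vf=\|(V_kf)_k\|_{\ell^q}.
\]
This is a pointwise version of the $K$-functional of the pair $(L^p,\dot H^{1,p})$, on which \cite{DM} is based. Since $\Delta_j=\Delta_{>j-1}-\Delta_{>j}$,
\begin{equation}\label{eq:FV}
\|(2^{js}\Delta_jf)_j\|_{\ell^q}\le3\,Vf.
\end{equation}

\section{The upper bounds for $[f]_{\dot W^{s,p}_q}$}\label{s:upper}
In this section $p,q\in[1,\infty)$, $s\in(0,1)$ and $f\in\Sw(\R^N)$. The splitting into high and low frequencies follows \cite{GY} and \cite[Section 4]{BSY}. Vector-valued Littlewood--Paley and maximal inequalities were used for the case $p\ne q$ in \cite{Du}.

\begin{proposition}\label{pr:V}
We have $\|Vf\|_{L^p}\lesssim\sigma^{-1/q}[f]_{\X{p,q}}$.
\end{proposition}

\begin{proof}
If $\psi\in\Sw(\R^N)$ and $|j-k|\le1$, then $|\psi_{(k)}*\Delta_jf|\lesssim_\psi M_j^*\Delta_jf$. Also $\Delta_{\le k}\Delta_j=\Delta_{\le j+1}\Delta_j$ for $j\le k-1$. Together with \eqref{eq:supp} this gives
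\[
|\Delta_j\Delta_{>k}f|\lesssim\mathbf 1_{j\ge k}\,M_j^*\Delta_jf,\qquad
|\Delta_j\nabla\Delta_{\le k}f|\lesssim\mathbf 1_{j\le k+1}\,2^jM_j^*\Delta_jf.
\]
Hence, with $a_j=2^{js}M_j^*\Delta_jf$,
\[
2^{ks}S(\Delta_{>k}f)+2^{k(s-1)}\sum_{i=1}^NS(\partial_i\Delta_{\le k}f)\lesssim\Gamma_k(a).
\]
Applying Lemma~\ref{la:LP}(2), Lemma~\ref{la:seq} and Lemma~\ref{la:peetre}, in this order, we get
\[
\|Vf\|_{L^p}\lesssim\|(\Gamma_k(a))_k\|_{L^p(\ell^q)}\lesssim K^{\frac1q}\big\|\|a\|_{q,K}\big\|_{L^p}\lesssim\sigma^{-\frac1q}[f]_{\X{p,q}}.\qedhere
\]
\end{proof}

For $2^{-k-1}<|h|\le2^{-k}$, the mean value theorem gives
\[
|f(x+h)-f(x)|\lesssim2^{-k}M_k^*(\nabla\Delta_{\le k}f)(x)+|\Delta_{>k}f(x)|+|\Delta_{>k}f(x+h)|.
\]
We integrate in $h$, sum in $k$, and apply Lemma~\ref{la:peetre} to the first term. The result is
\begin{equation}\label{eq:split}
Df\lesssim V^*f+Tf,\qquad\|V^*f\|_{L^p}\lesssim\|Vf\|_{L^p},
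\end{equation}
where $V^*f=Vf+\|(2^{k(s-1)}M_k^*(\nabla\Delta_{\le k}f))_k\|_{\ell^q}$ and
\[
Tf(x)=\bigg(\sum_{k\in\Z}2^{k(N+sq)}\int_{|h|\le2^{-k}}|\Delta_{>k}f(x+h)|^q\,dh\bigg)^{\frac1q}.
\]

\begin{proof}[Proof of \eqref{eq:up1}]
Let $p\ge q$, and let $w\ge0$ have norm $1$ in $L^{(p/q)'}$. Since $(p/q)'\in(1,\infty]$, Fubini's theorem and the maximal theorem give
\[
\int(Tf)^qw\lesssim\int\sum_k2^{ksq}|\Delta_{>k}f|^q\,\M w\lesssim\|Vf\|_{L^p}^q.
\]
So $\|Tf\|_{L^p}\lesssim\|Vf\|_{L^p}$, and we conclude by \eqref{eq:split} and Proposition~\ref{pr:V}.
\end{proof}

\section{The upper bounds near the critical smoothness}\label{s:crit}
In this section $1\le p<q<\infty$, $s_*\le s<1$ and $f\in\Sw(\R^N)$. Since $s\ge s_*>0$, geometric series with ratio $2^{-s}$ are bounded independently of $s$.

\begin{proposition}\label{pr:T}
If $s=s_*$, then $\|Tf\|_{L^{p,\infty}}\lesssim[f]_{\F{p,q}}$. If $s>s_*$, then
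\[
\|Tf\|_{L^p}\lesssim[f]_{\F{p,q}}+(s-s_*)^{-\frac1p}[f]_{\F{p,\infty}}.
\]
\end{proposition}

Estimates \eqref{eq:up2} and \eqref{eq:end} follow from this proposition, \eqref{eq:split} and Proposition~\ref{pr:V}. For \eqref{eq:up2} we also use that $[f]_{\F{p,q}}\lesssim\|Vf\|_{L^p}$, by \eqref{eq:FV}. For \eqref{eq:end} we use \eqref{eq:holder} with $r=q$.

The proof is a stopping time argument in the spirit of Fefferman's endpoint estimate for $g_\lambda^*$ \cite{F70}. We apply it to the Littlewood--Paley pieces of $f$ and keep track of $s$. Below $Q,R,H$ are half-open dyadic cubes, $\ell(Q)$ is the side length, and $\M_d$ is the dyadic maximal operator. For $\ell(Q)=2^{-j}$ set $a_Q=2^{js}\sup_Q|\Delta_jf|$, and let
\[
G=\Big(\sum_Qa_Q^q\chi_Q\Big)^{\frac1q},\qquad g=\sup_Qa_Q\chi_Q,\qquad u_Q=\sum_{R\subseteq Q}\ell(R)^sa_R\chi_R.
\]
Lemma~\ref{la:peetre} gives
\begin{equation}\label{eq:Gg}
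\|G\|_{L^p}\lesssim[f]_{\F{p,q}},\qquad\|g\|_{L^p}\lesssim[f]_{\F{p,\infty}}.
\end{equation}
If $\ell(Q)=2^{-k}$, then $|\Delta_{>k}f|\le\sum_{j>k}|\Delta_jf|\le u_Q$ on $Q$. The ball of radius $2^{-k}$ around $x$ is covered by those cubes of this size for which $x\in3Q$. Therefore
\begin{equation}\label{eq:Tdyadic}
(Tf)^q\le\sum_Q\ell(Q)^{-N-sq}\|u_Q\|_{L^q}^q\,\chi_{3Q}.
\end{equation}
Define $t$ by $\frac1t=\frac1q+\frac sN$. Then $\frac12<t\le p$, with $t=p$ exactly when $s=s_*$. We first prove a local Sobolev inequality by Hedberg's method \cite{H72}.

\begin{lemma}\label{la:sob}
For every $Q$ we have $\|u_Q\|_{L^q}\lesssim\|g\|_{L^t(Q)}$.
\end{lemma}

\begin{proof}
Let $E=\|g\|_{L^t(Q)}$. For $x\in R\subseteq Q$ we have $a_R\le g(x)$ and $a_R\le\ell(R)^{-N/t}E$. Given $\rho>0$, use the first bound when $\ell(R)\le\rho$ and the second when $\ell(R)>\rho$. Since $s-\frac Nt=-\frac Nq$, this yields
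\[
u_Q(x)\lesssim\rho^sg(x)+\rho^{-N/q}E.
\]
If $E=0$ or $g(x)=0$, then $u_Q(x)=0$. Otherwise we choose $\rho=(E/g(x))^{t/N}$ and find $u_Q(x)\lesssim E^{1-t/q}g(x)^{t/q}$. Raise this to the power $q$ and integrate over $Q$.
\end{proof}

\begin{lemma}\label{la:dist}
For every $\lambda>0$,
\[
|\{Tf>\lambda\}|\lesssim|\{\M_d(g^t)>\lambda^t\}|+\lambda^{-q}\int_{\R^N}\min\{G,\lambda\}^q.
\]
\end{lemma}

\begin{proof}
Call $Q$ heavy if $\sum_{R\supseteq Q}a_R^q>\lambda^q$ or $|Q|^{-1}\int_Qg^t>\lambda^t$. Every heavy cube lies in
\[
\Omega=\{G>\lambda\}\cup\{\M_d(g^t)>\lambda^t\}.
\]
This set has finite measure by \eqref{eq:Gg}, because $t\le p$. So every heavy cube lies in a maximal one. Let $\mathcal H$ be the family of maximal heavy cubes. They are disjoint, and $\sum_{H\in\mathcal H}|H|\le|\Omega|$.

The parent of $H\in\mathcal H$ is not heavy, so $\int_Hg^t\le2^N\lambda^t|H|$. By Lemma~\ref{la:sob},
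\begin{equation}\label{eq:bad}
\|u_H\|_{L^q}^q\lesssim\lambda^q|H|^{q/t}=\lambda^q\,\ell(H)^{sq}|H|.
\end{equation}
Let $\mathcal G$ be the family of cubes not contained in any $H\in\mathcal H$. No cube of $\mathcal G$ is heavy, and hence
\begin{equation}\label{eq:good}
\sum_{R\in\mathcal G}a_R^q\chi_R\le\min\{G,\lambda\}^q.
\end{equation}
Put $\Omega^*=\bigcup_{H\in\mathcal H}3H$. If $Q\notin\mathcal G$, then $3Q\subseteq\Omega^*$. So \eqref{eq:Tdyadic} implies
\begin{equation}\label{eq:off}
\int_{\R^N\setminus\Omega^*}(Tf)^q\le3^N\sum_{Q\in\mathcal G}\ell(Q)^{-sq}\|u_Q\|_{L^q}^q.
\end{equation}
For $Q\in\mathcal G$ we decompose
\[
u_Q=v_Q+\sum_{H\in\mathcal H,\ H\subset Q}u_H,\qquad v_Q=\sum_{R\in\mathcal G,\ R\subseteq Q}\ell(R)^sa_R\chi_R.
\]
At a fixed point $x$, we apply Young's inequality with the sequence $(2^{-ms})_{m\ge0}$ along the chain of cubes containing $x$. With \eqref{eq:good} this gives
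\[
\sum_{Q\in\mathcal G}\ell(Q)^{-sq}v_Q(x)^q\lesssim\sum_{R\in\mathcal G}a_R^q\chi_R(x)\le\min\{G(x),\lambda\}^q.
\]
The functions $u_H$ have disjoint supports, so by \eqref{eq:bad}
\[
\sum_{Q\in\mathcal G}\ell(Q)^{-sq}\Big\|\sum_{H\subset Q}u_H\Big\|_{L^q}^q\lesssim\lambda^q\sum_{H\in\mathcal H}|H|\sum_{Q\supset H}\Big(\frac{\ell(H)}{\ell(Q)}\Big)^{sq}\lesssim\lambda^q|\Omega|.
\]
We insert both bounds in \eqref{eq:off} and use Chebyshev's inequality. Since $|\Omega^*|\le3^N|\Omega|$, we get
\[
|\{Tf>\lambda\}|\lesssim|\Omega|+\lambda^{-q}\int\min\{G,\lambda\}^q.
\]
The last term also dominates $|\{G>\lambda\}|$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:T}]
Let $s=s_*$, so that $t=p$. We have $\lambda^{-q}\min\{G,\lambda\}^q\le\lambda^{-p}G^p$, and $\M_d$ is of weak type $(1,1)$. Hence Lemma~\ref{la:dist} gives $\lambda^p|\{Tf>\lambda\}|\lesssim\|g\|_{L^p}^p+\|G\|_{L^p}^p$. The claim follows from $g\le G$ and \eqref{eq:Gg}.

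Let $s>s_*$ and put $\delta=\frac1t-\frac1p=\frac{s-s_*}N$. We integrate Lemma~\ref{la:dist} against $p\lambda^{p-1}d\lambda$. Since $p<q$,
\[
\|Tf\|_{L^p}\lesssim\|\M_d(g^t)\|_{L^{p/t}}^{1/t}+\|G\|_{L^p}.
\]
By Doob's inequality the norm of $\M_d$ on $L^{p/t}$ is at most $(p/t)'=(t\delta)^{-1}$. So the first term is at most
\[
(t\delta)^{-\frac1t}\|g\|_{L^p}=t^{-\frac1t}\,\delta^{-\delta}\,\delta^{-\frac1p}\|g\|_{L^p}\lesssim(s-s_*)^{-\frac1p}\|g\|_{L^p}.
\]
Again \eqref{eq:Gg} concludes the proof.
\end{proof}

\section{The lower bounds for $[f]_{\dot W^{s,p}_q}$: proof via averaging}\label{s:lower}
The first step is a pointwise estimate that loses nothing in $s$.

\begin{lemma}\label{la:point}
Let $q\in[1,\infty)$ and $s\in(0,1)$. For every bounded continuous $f$ we have $Vf\lesssim Df$ on $\R^N$.
\end{lemma}

\begin{proof}
Since $\int\eta_0=1$ and $\int\nabla\eta_0=0$,
\[
V_kf(x)\lesssim\int_{\R^N}\frac{(2^k|h|)^{N+s}}{(1+2^k|h|)^{N+2}}\;\frac{|f(x+h)-f(x)|}{|h|^s}\,\frac{dh}{|h|^N}.
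\]
The first factor is at most $\min\{2^k|h|,(2^k|h|)^{-1}\}$. Its sum over $k$ and its integral against $|h|^{-N}dh$ are therefore uniformly bounded. Schur's test gives the claim.
\end{proof}

The gain of $\sigma^{-1/q}$ comes from the fact that each of $K$ consecutive terms of $Vf$ sees all the frequencies of a neighbouring block.

\begin{proposition}\label{pr:low}
Let $p,\tilde q\in(1,\infty)$, $1\le q\le\tilde q$, $s\in(0,1)$ and $f\in\Sw(\R^N)$. Then
\[
\sigma^{-\frac1q}[f]_{\X{p,\tilde q}}\lesssim[f]_{\W}.
\]
\end{proposition}

\begin{proof}
Suppose first that $s\le\frac12$, so that $\sigma=s$. Put
\[
u_n=\frac{2^{nKs}}K\sum_{k\in I_{n-1}}\Delta_{>k-1}f.
\]
For $j\in I_n$, \eqref{eq:supp} gives $\Delta_ju_n=2^{nKs}\Delta_jf$. Since $Ks\le\frac32$, we obtain
\[
|2^{js}\Delta_jf|\lesssim|\Delta_ju_n|\quad(j\in I_n),\qquad|u_n|\lesssim\frac1K\sum_{k\in I_{n-1}}V_{k-1}f.
\]

Suppose next that $s>\frac12$, so that $\sigma=1-s$. Put
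\[
u_n=\frac{2^{-nK\sigma}}K\sum_{k\in I_{n+1}}\nabla\Delta_{\le k}f,
\]
and define Schwartz functions $\psi^1,\dots,\psi^N$ of mean zero by $\widehat{\psi^m}(\xi)=-i\xi_m|\xi|^{-2}\hat\eta(\xi)$. They satisfy
\begin{equation}\label{eq:psi}
\sum_{m=1}^N\psi^m_{(j)}*\partial_m\varphi=2^j\Delta_j\varphi\qquad\text{for }\varphi\in\Sw(\R^N).
\end{equation}
Let $u_n^m$ be the components of $u_n$. For $j\in I_n$, \eqref{eq:supp} and \eqref{eq:psi} give $\sum_m\psi^m_{(j)}*u_n^m=2^{-nK\sigma}2^j\Delta_jf$. Hence
\[
|2^{js}\Delta_jf|\le\sum_{m=1}^N|\psi^m_{(j)}*u_n^m|\quad(j\in I_n),\qquad|u_n|\lesssim\frac1K\sum_{k\in I_{n+1}}V_kf.
\]

In both cases Lemma~\ref{la:LP}(1) yields $[f]_{\X{p,\tilde q}}\lesssim\|(u_n)_n\|_{L^p(\ell^{\tilde q})}$. In both cases H\"older's inequality on each block yields
\[
\|(u_n)_n\|_{\ell^{\tilde q}}\le\|(u_n)_n\|_{\ell^q}\lesssim K^{-\frac1q}Vf.
\]
We conclude by Lemma~\ref{la:point}.
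\end{proof}

Taking $\tilde q=q$ gives \eqref{eq:low}, and so Theorem~\ref{th:block} is proved.

\begin{proof}[Proof of Theorem~\ref{th:main}: upper bounds for $C_+$ and lower bounds for $C_-$]
For $r\le q$, the bound on $C_+$ follows from \eqref{eq:up1}, \eqref{eq:up2}, \eqref{eq:holder} and $[f]_{\F{p,\infty}}\le[f]_{\F{p,r}}$.

For $r\ge q$, \eqref{eq:FV} and Lemma~\ref{la:point} always give $C_-\gtrsim1$. If also $p>1$ and $r>1$, fix $\tilde q\in[q,r]\cap(1,\infty)$. By \eqref{eq:holder} and Proposition~\ref{pr:low},
\[
[f]_{\F{p,r}}\le K^{(\frac1r-\frac12)_+}[f]_{\X{p,\tilde q}}\lesssim\sigma^{\frac1q-(\frac1r-\frac12)_+}[f]_{\W}.\qedhere
\]
\end{proof}

\section{Sharpness of the constants}\label{s:sharp}
Fix a nonzero $\phi\in\Sw(\R^N)$ with $\hat\phi$ supported in $\{|\xi|\le\frac14\}$.

\subsection{The critical smoothness}
Let $f\in\Sw(\R^N)$ be nonzero, and choose a ball $B$ centred at $0$ with $\|f\|_{L^q(B)}>0$. For $|x|\ge\rho$, where $\rho$ is large and independent of $s$,
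\begin{equation}\label{eq:tail}
Df(x)\ge(2|x|)^{-\frac Nq-s}\|f-f(x)\|_{L^q(B)}\gtrsim_f|x|^{-\frac Np-(s-s_*)}.
\end{equation}
Let $p<q$. For $s_*<s<1$, \eqref{eq:tail} gives $[f]_{\W}\gtrsim_f(s-s_*)^{-1/p}$. On the other hand $\|\Delta_jf\|_{L^p}\lesssim_f\min\{1,2^{-2j}\}$, so $[f]_{\F{p,r}}\lesssim_f1$ for $s\in[s_*,1)$. Taking $f=\phi$ we get
\begin{equation}\label{eq:C+crit}
C_+(s)\gtrsim(s-s_*)^{-\frac1p}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{th:end}]
Let $s=s_*$. By \eqref{eq:tail}, $D\phi\notin L^{p,u}$ for $u<\infty$. Next let $f=\phi\sum_{j=1}^M2^{-js}e^{i2^jx_1}$. Then $|2^{js}\Delta_jf|=|\phi|$ for $1\le j\le M$, and $\Delta_jf=0$ otherwise. So $[f]_{\F{p,r}}=M^{1/r}\|\phi\|_{L^p}$, while $Df\gtrsim M^{1/q}|\phi|$ by \eqref{eq:FV} and Lemma~\ref{la:point}. Letting $M\to\infty$ rules out $r>q$.
\end{proof}

\subsection{Periodic test functions}
From now on $\max\{0,s_*\}<s<1$. Let $\T=\R/2\pi\Z$, with normalized measure. We regard a function $u$ on $\T$ as a function of $x_1$ on $\R^N$. Then $Du$, $V_ku$ and $\Delta_ju$ are again functions on $\T$. We write $[u]_{\F{p,r}(\T)}=\|(2^{js}\Delta_ju)_j\|_{L^p(\T;\ell^r)}$.

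\begin{lemma}\label{la:transfer}
If $u$ is a nonzero trigonometric polynomial of mean zero, then
\[
C_-(s)\le\frac{\|Du\|_{L^p(\T)}}{[u]_{\F{p,r}(\T)}}\le C_+(s).
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$ let $\phi_\varepsilon=\phi(\varepsilon\,\cdot)$ and $f_\varepsilon=\phi_\varepsilon u\in\Sw(\R^N)$. For every bounded function $F$ on $\T$ we have $\varepsilon^{N/p}\|\phi_\varepsilon F\|_{L^p}\to\|\phi\|_{L^p}\|F\|_{L^p(\T)}$ as $\varepsilon\to0$.

The triangle inequality gives $\big|Df_\varepsilon-|\phi_\varepsilon|Du\big|\le\|u\|_{L^\infty}D\phi_\varepsilon$. Moreover $\varepsilon^{N/p}\|D\phi_\varepsilon\|_{L^p}=\varepsilon^s[\phi]_{\W}$, and $[\phi]_{\W}<\infty$ by Theorem~\ref{th:block}. Since $Du$ is bounded, we get
\[
\varepsilon^{N/p}[f_\varepsilon]_{\W}\to\|\phi\|_{L^p}\|Du\|_{L^p(\T)}.
\]
All $\hat f_\varepsilon$ are supported in one compact subset of $\R^N\setminus\{0\}$, so only a fixed finite set of $j$ contributes to $[f_\varepsilon]_{\F{p,r}}$. For each such $j$,
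\[
\|\Delta_jf_\varepsilon-\phi_\varepsilon\Delta_ju\|_{L^p}\le\|u\|_{L^\infty}\|\nabla\phi_\varepsilon\|_{L^p}\int|y||\eta_{(j)}(y)|\,dy=O(\varepsilon^{1-N/p}).
\]
Thus $\varepsilon^{N/p}[f_\varepsilon]_{\F{p,r}}\to\|\phi\|_{L^p}[u]_{\F{p,r}(\T)}$, and the lemma follows.
\end{proof}

\subsection{Lacunary sums}
We use Zygmund's theorem that $\|\sum_{j\ge0}b_je^{i2^jx_1}\|_{L^m(\T)}\approx_m\|b\|_{\ell^2}$ for $1\le m<\infty$, see \cite[Theorem 3.6.4]{G14}.

\begin{lemma}\label{la:lac}
Let $c$ be a finitely supported sequence with $c_j=0$ for $j<0$, and let $u=\sum_jc_j2^{-js}e^{i2^jx_1}$. Then
\[
[u]_{\F{p,r}(\T)}=\|c\|_{\ell^r},\qquad\|Du\|_{L^p(\T)}\approx K^{\frac1q}\|c\|_{q,K}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $2^{js}\Delta_ju=c_je^{i2^jx_1}$. For the second, let $m=\max\{p,q\}$. If $2^{-k-1}<|h|\le2^{-k}$, then $|e^{i2^jh_1}-1|\le2\min\{1,2^{j-k}\}$, and so $2^{ks}\|u(\cdot+h)-u\|_{L^m(\T)}\lesssim\Gamma_k(c)$. By Minkowski's inequality,
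\[
\|Du\|_{L^p(\T)}\le\|Du\|_{L^m(\T)}\le\bigg(\int_{\R^N}\frac{\|u(\cdot+h)-u\|_{L^m(\T)}^q}{|h|^{N+sq}}\,dh\bigg)^{\frac1q}\lesssim\|(\Gamma_k(c))_k\|_{\ell^q}.
\]
Conversely, $\Delta_{\le k}u$ is the sum of the terms with $j\le k$, so $\|V_ku\|_{L^1(\T)}\approx\Gamma_k(c)$. Lemma~\ref{la:point} and Minkowski's inequality give
\[
\|Du\|_{L^p(\T)}\gtrsim\|Vu\|_{L^1(\T)}\ge\big\|(\|V_ku\|_{L^1(\T)})_k\big\|_{\ell^q}\approx\|(\Gamma_k(c))_k\|_{\ell^q}.
\]
Now apply Lemma~\ref{la:seq}.
\end{proof}

We let $c$ be the indicator function of $\{0\}$, of $I_0$, and of $\{0,K,\dots,(M-1)K\}$. The quotient in Lemma~\ref{la:transfer} is then comparable to
\[
K^{\frac1q},\qquad K^{\frac1q+\frac12-\frac1r},\qquad K^{\frac1q}M^{\frac1q-\frac1r},
\]
respectively. The first two choices give
\begin{equation}\label{eq:lacbounds}
C_+(s)\gtrsim\sigma^{-\frac1q-(\frac12-\frac1r)_+},\qquad C_-(s)\lesssim\sigma^{-\frac1q+(\frac1r-\frac12)_+}.
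\end{equation}
The third choice, with $M\to\infty$, gives $C_+(s)=\infty$ for $r>q$ and $C_-(s)=0$ for $r<q$. In view of \eqref{eq:C+crit}, the only assertion of Theorem~\ref{th:main} left to prove is that $C_-(s)\lesssim1$ when $r\ge q$ and either $p=1$ or $r=1$.

\subsection{The cases $p=1$ and $r=1$}
Suppose that $q>1$ and $s\le\frac12$. Then $r>1$, so $p=1$ and $\sigma=s>s_*>0$. In this case \eqref{eq:lacbounds} already gives $C_-(s)\lesssim1$. The remaining cases rest on the following lemma.

\begin{lemma}\label{la:v}
Assume that $q=1$ or $s>\frac12$. There is a trigonometric polynomial $v$ of mean zero such that $\Delta_jv=0$ unless $0\le j\le K+1$, and
\[
\|Dv\|_{L^1(\T)}\lesssim K\lesssim[v]_{\F{1,\infty}(\T)}.
\]
\end{lemma}

\begin{proof}
Write $x=x_1$, $\gamma_m=\hat\eta_0(2^{-K}me_1)$ and $\beta_{j,m}=\hat\eta(2^{-j}me_1)$. For $0\le j<K$ we have $\beta_{j,m}\gamma_m=\beta_{j,m}\ge0$ and $\sum_{m\ge1}\beta_{j,m}\gtrsim2^j$. Let $J_j=(2^{-j-2},2^{-j-1}]$. If $x\in J_j$, $m\ge1$ and $\beta_{j,m}\ne0$, then $0<mx\le\frac34$. The intervals $J_j$ are disjoint, so the lower bound will follow from
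\begin{equation}\label{eq:Jj}
\int_{J_j}2^{js}|\Delta_jv|\,dx\gtrsim1\qquad(0\le j<K).
\end{equation}
In both constructions below the frequencies of $v$ satisfy $1\le|m|\le\frac322^K$, which gives the claim about the vanishing of $\Delta_jv$.

\emph{Case $s\le\frac12$ and $q=1$.} Let $v=2\sum_{m\ge1}\gamma_m\cos mx$. On $J_j$ we have $\Delta_jv=2\sum_{m\ge1}\beta_{j,m}\cos mx\gtrsim2^j$, which gives \eqref{eq:Jj}. By Poisson summation, $1+v$ is the periodization of $2^K\kappa(2^K\cdot)$ for a fixed $\kappa\in\Sw(\R)$. Hence $\|v(\cdot+h)-v\|_{L^1(\T)}\lesssim\min\{1,2^K|h|\}$. By Fubini's theorem,
\[
\|Dv\|_{L^1(\T)}\lesssim\int_{\R^N}\frac{\min\{1,2^K|h|\}}{|h|^{N+s}}\,dh\lesssim\frac{2^{Ks}}{s(1-s)}\lesssim K.
\]

\emph{Case $s>\frac12$.} Let $v=2\sum_{m\ge1}\gamma_m\frac{\sin mx}m$. On $J_j$ we have $\Delta_jv\ge x\sum_{m\ge1}\beta_{j,m}\gtrsim1$. So the integral in \eqref{eq:Jj} is $\gtrsim2^{-j\sigma}\gtrsim1$.

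Next, $v=\Delta_{\le K}\tau$, where $\tau$ is the sawtooth function equal to $\pi-x$ on $(0,2\pi)$. Let $d(x)=\operatorname{dist}(x,2\pi\Z)$. The difference $|\tau(x+h_1)-\tau(x)|$ is at most $|h|$ if $|h|<d(x)$, and it never exceeds $2\pi$. Thus $D\tau(x)\lesssim(1-s)^{-1/q}+d(x)^{-s}$. By Minkowski's inequality,
\[
\|Dv\|_{L^1(\T)}\le\|\eta_0\|_{L^1}\|D\tau\|_{L^1(\T)}\lesssim(1-s)^{-1}\le K.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
If $p=1$, then Lemmas~\ref{la:transfer} and~\ref{la:v} give $C_-(s)\lesssim1$, because $[v]_{\F{1,r}(\T)}\ge[v]_{\F{1,\infty}(\T)}$.

Let $r=1$, so that $q=1$, and let $p>1$. We superpose many dilates of $v$ in order to replace the $L^p$ norm by the $L^1$ norm. Put $l=K+2$ and
\[
u_M(x)=\sum_{m=0}^{M-1}2^{-mls}v(2^{ml}x).
\]
Each $\Delta_j$ annihilates all but at most one summand. Therefore
\[
[u_M]_{\F{p,1}(\T)}\ge[u_M]_{\F{1,1}(\T)}=M[v]_{\F{1,1}(\T)}\gtrsim MK.
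\]
By scaling, $Du_M(x)\le\sum_{m=0}^{M-1}(Dv)(2^{ml}x)$. The map $x\mapsto2^lx$ is measure preserving and ergodic on $\T$, and $Dv$ is bounded. So the mean ergodic theorem in $L^p(\T)$ gives
\[
\limsup_{M\to\infty}\frac1M\|Du_M\|_{L^p(\T)}\le\|Dv\|_{L^1(\T)}\lesssim K.
\]
Lemma~\ref{la:transfer} now yields $C_-(s)\lesssim1$.
\end{proof}

\section{Proof of Corollaries~\ref{co:BBM} and~\ref{co:E}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{co:BBM}]
Let $s>\frac12$, $\varphi\in\Sw(\R^N)$ and $m\in\Z$. Then
\[
\nabla\Delta_{\le m}\varphi=\Delta_{\le m}\Big(\frac1K\sum_{k=m+1}^{m+K}\nabla\Delta_{\le k}\varphi\Big).
\]
By H\"older's inequality, the average in parentheses is bounded pointwise by $C2^{m(1-s)}K^{-1/q}V\varphi$. We apply this and Lemma~\ref{la:point} with $\varphi=f_\nu$ and $s=s_\nu$. For large $\nu$ we get
\[
\|\nabla\Delta_{\le m}f_\nu\|_{L^p}\lesssim2^{m(1-s_\nu)}\Lambda\qquad\text{for all }m\in\Z.
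\]
Weak lower semicontinuity gives $\|\nabla\Delta_{\le m}f\|_{L^p}\lesssim\Lambda$ for every $m$. Since $p>1$, it follows that $\|\nabla f\|_{L^p}\lesssim\Lambda$.

By \eqref{eq:psi} we also have $\|\Delta_jf_\nu\|_{L^p}\lesssim2^{-j}\|\nabla\Delta_{\le j+1}f_\nu\|_{L^p}\lesssim2^{-js_\nu}\Lambda$. Hence $\|\Delta_{>m}f_\nu\|_{L^p}\lesssim2^{-m/2}\Lambda$ for $m\ge0$ and large $\nu$, and the same bound holds for $f$. For fixed $m$, weak convergence implies that $\Delta_{\le m}f_\nu\to\Delta_{\le m}f$ pointwise and boundedly. These two facts give convergence in $L^p_{loc}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:E}]
We have $|t\partial_tP_t|\lesssim P_t$ and $\partial_tP_t*\varphi=-P_t*\sum_i\mathcal R_i\partial_i\varphi$, where the $\mathcal R_i$ are the Riesz transforms. For $2^{-k-1}<t\le2^{-k}$ we apply the first fact to $\Delta_{>k}f$ and the second to $\Delta_{\le k}f$. This gives
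\[
|t^{1-s}\partial_tP_t*f|\lesssim2^{ks}\M(\Delta_{>k}f)+2^{k(s-1)}\sum_{i=1}^N\M(\mathcal R_i\partial_i\Delta_{\le k}f).
\]
The operators $\M$ and $\mathcal R_i$ are bounded on $L^p(\ell^q)$, see \cite[Chapter 5]{G14}. Therefore $[f]_{E^s_{p,q}}\lesssim\|Vf\|_{L^p}$, and Lemma~\ref{la:point} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} C.~Benea and C.~Muscalu, \emph{Multiple vector-valued, mixed norm estimates for Littlewood--Paley square functions}, Publ. Mat. 66 (2022); arXiv:1808.03248.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{BSY} D.~Brazke, A.~Schikorra and P.-L.~Yung, \emph{Bourgain--Brezis--Mironescu convergence via Triebel-Lizorkin spaces}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2109.04159.

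\bibitem{CMP} D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, Basel, 2011.

\bibitem{DM} O.~Dom\'inguez and M.~Milman, \emph{Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae for fractional Sobolev spaces via interpolation and extrapolation}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2111.06297.

\bibitem{Du} A.~Dughayshim, \emph{Asymptotic behaviour of fractional seminorms}, arXiv:2408.16894, version of June 2025.

\bibitem{F70} C.~Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970), 9--36.

\bibitem{G14} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New York, 2014.

\bibitem{GY} Q.~Gu and P.-L.~Yung, \emph{A new formula for the $L^p$ norm}, J. Funct. Anal. 281 (2021).

\bibitem{H72} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

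\bibitem{HLYY1} P.~Hu, Y.~Li, D.~Yang and W.~Yuan, \emph{A sharp localized weighted inequality related to Gagliardo and Sobolev seminorms and its applications}, arXiv:2601.09094.

\bibitem{HLYY2} P.~Hu, Y.~Li, D.~Yang and W.~Yuan, \emph{Fractional Gagliardo--Nirenberg inequalities: pointwise estimates, sharp asymptotics, and optimal target spaces}, arXiv:2608.06813.

\bibitem{MS} V.~Maz'ya and T.~Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. 195 (2002), 230--238.

\bibitem{Mo} K.~Mohanta, \emph{Bourgain-Brezis-Mironescu formula for $W^{s,p}_q$-spaces in arbitrary domains}, arXiv:2308.12830.

\bibitem{P19} M.~Prats, \emph{Measuring Triebel-Lizorkin fractional smoothness on domains in terms of first-order differences}, J. London Math. Soc. 100 (2019); arXiv:1804.05780.

\bibitem{T83} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

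\bibitem{W} L.~Wang, \emph{A weak inequality in fractional homogeneous Sobolev spaces}, arXiv:2312.14662.

\end{thebibliography}

\end{document}
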